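\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mint}{{\int\hspace{-0.38cm}-}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[$L^q$-regularity by truncation]{A truncation proof of $L^q$-regularity for nonlinear elliptic equations of Schr\"odinger type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior and boundary $L^q$ estimates of Lee and Ok for $p$-Laplacian type equations with a reverse H\"older potential. The lower order term is estimated by cutting the solution at one well chosen level, with no comparison problem and no De Giorgi iteration. The argument is the same for all $p>1$, and it removes the additional restrictions previously imposed when $p<2$.
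\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Dirichlet problem
\begin{equation}\label{maineq}
\left\{\begin{array}{rclcc}
-\dv \ba(x,Du)+V|u|^{s-2}u&=&-\dv(|F|^{p-2}F)&\text{in}&\Omega,\\
u&=&0&\text{on}&\partial\Omega,
\end{array}\right.
\end{equation}
on a bounded open set $\Omega\subset\R^n$, $n\ge2$. Here $1<p<\infty$, $1<s<p^*$, the field $\ba$ is modeled on $|\xi|^{p-2}\xi$, and the potential $V\ge0$ satisfies a reverse H\"older inequality with exponent $\gamma>1$. The question is for which $q$ the functions $|Du|^p$ and $V|u|^s$ inherit the $L^q$ integrability of $|F|^p$.

When $V\equiv0$, this is the subject of nonlinear Calder\'on--Zygmund theory, which goes back to Iwaniec \cite{Iw1} and to Caffarelli and Peral \cite{CP}. Coefficients of small mean oscillation and Reifenberg flat domains are treated in \cite{BW,MP,LO1}.

For $-\Delta+V$, the estimates are due to Shen \cite{Sh1} when $\gamma\ge n/2$, and to Auscher and Ben Ali \cite{AB} when $\gamma>1$. Lee and Ok \cite{LO2} studied \eqref{maineq} with $s=p$. In that case Truong, Trong and Do \cite{TTD} later gave a short proof of a global estimate under a Lebesgue integrability condition on $V$. The result we reprove is the sharper theorem of Lee and Ok \cite[Theorem 2.3]{LO3}. It allows every $s\in(1,p^*)$ and gives separate local estimates for $|Du|^p$ and $V|u|^s$, with constants that do not depend on the size of $V$.

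In \cite{LO3} both quantities are compared with their counterparts for a solution $h$ of the homogeneous equation. The theory of De Giorgi classes bounds $h$, an iteration over radii bounds a nonlinear expression in $V|h|^s$ by $|Dh|^p$, and a covering argument with a second iteration concludes. The comparison depends on whether $p\ge2$. For $p<2$ it couples the two quantities, and the estimate for $V|u|^s$ is obtained only for $\gamma\ge n/p$ and with $|Du|^p$ on the right hand side.

Our main observation is that the lower order term needs no comparison. For each ball $B$ and each $\theta\in(0,1]$ there is a level $k$ such that
\begin{equation}\label{idea}
k\le c\Big(\mint_{2B}|u|^\theta\,dx\Big)^{\frac1\theta},
\qquad
\int_{B\cap\{|u|>k\}}V|u|^s\,dx\le c\int_{2B}|F|^p\,dx.
\end{equation}
Thus $V|u|^s$ is at most a constant multiple of $V$ plus an error controlled by $F$ alone. We prove \eqref{idea} with one test function and Sobolev's inequality. When $F=0$ the same computation yields local boundedness, so De Giorgi theory need not be quoted. For the gradient we do compare $u$ with $h$, and we regard the lower order term as a datum, as in \cite{LO2,LO3}. However, we estimate $V|h|^{s-1}$ in place of $V|h|^s$. Testing with the sign of $h$ bounds it directly by $|Dh|^{p-1}$, which makes \cite[Lemma 3.5]{LO3} unnecessary. No iteration lemma and no distinction between $p<2$ and $p\ge2$ remain. The only regularity theorem we quote concerns $\dv\ba(x,Dh)=0$, with neither potential nor data. It is a special case of the earlier result on which \cite{LO3} also relies.

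Several of our devices are borrowed. Truncation is De Giorgi's method, and other ways of avoiding his iteration appear in \cite[Chapter 2]{LU} and \cite{Ti}. Testing with the sign goes back to Kato \cite{Ka} and to Brezis and Strauss \cite{BS}. The resulting $L^1$ bound is used in \cite{AB}, and small exponents are combined with the Muckenhoupt property of $V$ in \cite{AB,LO3}. The sources of our covering lemma are given in Section~\ref{seccover}.

Section~\ref{secmain} contains the assumptions and the statements. In Section~\ref{sechomo} we prove \eqref{idea} and apply it to homogeneous equations. The $L^q$ estimates are derived in Section~\ref{secLq}.

\section{Main result}\label{secmain}

\subsection{Preliminaries}
If $B=B_\rho(y)$ is an open ball, then $NB:=B_{N\rho}(y)$ and $\Omega_\rho(y):=\Omega\cap B$. A barred integral is an average, $g_+:=\max\{g,0\}$, and $p':=p/(p-1)$. We put $\gamma^*:=n\gamma/(n-\gamma)$ if $\gamma<n$ and $\gamma^*:=\infty$ otherwise. The datum $F$ and all functions in $W^{1,p}_0(\Omega)$ are extended by zero to $\R^n$.

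For $1<\gamma<\infty$, the class $\mathcal B_\gamma$ consists of the nonnegative $V\in L^\gamma_{\rm loc}(\R^n)$ for which there is a constant $b_\gamma$ with
\[
\Big(\mint_BV^\gamma\,dx\Big)^{\frac1\gamma}\le b_\gamma\mint_BV\,dx\qquad\text{for all balls }B.
\]
Unless it vanishes identically, such a function is a Muckenhoupt weight \cite[Theorem 9.3.3]{Gr}: there are $\kappa>1$ and $c$, depending only on $n,\gamma,b_\gamma$, such that
\[
\mint_BV\,dx\,\Big(\mint_BV^{-\frac1{\kappa-1}}\,dx\Big)^{\kappa-1}\le c\qquad\text{for all balls }B.
\]
Let $\theta:=\min\{1,(s-1)/\kappa\}$. For $\sigma\ge s-1$ and measurable $w$, H\"older's inequality gives
\[
\Big(\mint_{2B}|w|^\theta\,dx\Big)^{\frac\sigma\theta}
\le\Big(\mint_{2B}|w|^{\frac\sigma\kappa}\,dx\Big)^{\kappa}
\le\mint_{2B}V|w|^\sigma\,dx\,\Big(\mint_{2B}V^{-\frac1{\kappa-1}}\,dx\Big)^{\kappa-1}.
\]
Using the two properties of $V$ on $2B$, we obtain
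\begin{equation}\label{weight}
\Big(\mint_BV^\gamma\,dx\Big)^{\frac1\gamma}\Big(\mint_{2B}|w|^\theta\,dx\Big)^{\frac\sigma\theta}
\le c\,\mint_{2B}V|w|^\sigma\,dx,\qquad\sigma\ge s-1.
\end{equation}
This also holds when $V\equiv0$. The assumption $V\in\mathcal B_\gamma$ will be used only through \eqref{weight}.

\subsection{Main result}
Our standing assumptions are those of \cite{LO3}. We have $1<p<\infty$, $1<s<p^*$, $F\in L^p(\Omega,\R^n)$ and $0\le V\in L^{\gamma_0}(\Omega)$, where $\gamma_0=\frac{np}{np-s(n-p)}$ if $p<n$, $\gamma_0>1$ if $p=n$, and $\gamma_0=1$ if $p>n$. This makes $V|w|^s$ integrable for $w\in W^{1,p}_0(\Omega)$. The Carath\'eodory field $\ba:\R^n\times\R^n\to\R^n$ is $C^1$ in $\xi\ne0$, and
\[
|\ba(x,\xi)|+|D_\xi\ba(x,\xi)||\xi|\le L|\xi|^{p-1},\qquad
D_\xi\ba(x,\xi)\omega\cdot\omega\ge\nu|\xi|^{p-2}|\omega|^2
\]
for a.e.\ $x$, all $\xi\neq0$ and all $\omega\in\R^n$, where $0<\nu\le1\le L$. It follows that
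\begin{equation}\label{mono}
(\ba(x,\xi_1)-\ba(x,\xi_2))\cdot(\xi_1-\xi_2)\ge\nu_0(|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2|^2
\end{equation}
with $\nu_0=\nu_0(p,\nu)>0$, and in particular $\ba(x,\xi)\cdot\xi\ge\nu_0|\xi|^p$.

We call $u\in W^{1,p}_0(\Omega)$ a \emph{solution in the ball $B$ with data $(V,F)$} if
\[
\int\ba(x,Du)\cdot D\varphi\,dx+\int V|u|^{s-2}u\varphi\,dx=\int|F|^{p-2}F\cdot D\varphi\,dx
\]
for all $\varphi\in W^{1,p}_0(\Omega\cap B)$. It is a weak solution to \eqref{maineq} if this holds for all $\varphi\in W^{1,p}_0(\Omega)$. Note that $\varphi=\eta T(w)$ is admissible if $w\in W^{1,p}_0(\Omega)$, $\eta$ and $T$ are Lipschitz, $\eta=0$ outside $B$, and $T(0)=0$. Interior and boundary balls can therefore be treated together.

\begin{definition}
The field $\ba$ is \emph{$(\delta,R)$-vanishing} if every ball $B$ of radius at most $R$ satisfies
\[
\mint_B\ \sup_{\xi\ne0}|\xi|^{1-p}\Big|\ba(x,\xi)-\mint_B\ba(y,\xi)\,dy\Big|\,dx\le\delta.
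\]
\end{definition}

\begin{definition}
Let $0<\delta<\frac18$. The set $\Omega$ is \emph{$(\delta,R)$-Reifenberg flat} if, for each $x\in\partial\Omega$ and $0<\rho\le R$, there are orthonormal coordinates centered at $x$ in which
\[
B_\rho(0)\cap\{y_n>\delta\rho\}\subset\Omega_\rho(0)\subset\{y_n>-\delta\rho\}.
\]
\end{definition}

For such a set,
\begin{equation}\label{density}
|B_\rho(y)|\le c(n)|\Omega_\rho(y)|\qquad\text{if }y\in\overline\Omega,\ 0<\rho\le R.
\end{equation}
Indeed, $B_{\rho/2}(y)$ either lies in $\Omega$ or contains a boundary point, at which we apply the definition with radius $\rho/2$.

We first state the local estimates.

\begin{theorem}\label{mainthm}
Let $V\in\mathcal B_\gamma$ with $1<\gamma<\infty$, and let $u$ be a weak solution to \eqref{maineq}. Let $\Omega$ be $(\delta,R)$-Reifenberg flat with $R\in(0,1)$, and let $x_0\in\overline\Omega$ and $0<r\le R/2$.
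\begin{itemize}
\item[(1)] Let $1<q<\gamma^*(p-1)/p$. If $\ba$ is $(\delta,R)$-vanishing and $\delta$ is small enough, then
\[
\mint_{\Omega_r(x_0)}|Du|^{pq}\,dx\le c\Big(\mint_{\Omega_{2r}(x_0)}|Du|^p\,dx\Big)^q+c\,\mint_{\Omega_{2r}(x_0)}|F|^{pq}\,dx.
\]
The threshold for $\delta$ depends only on $n,p,L,\nu,\gamma$ if $\gamma<n$, and only on $n,p,L,\nu,q$ if $\gamma\ge n$.
\item[(2)] Let $1<q<\gamma$. Then
\[
\mint_{\Omega_r(x_0)}[V|u|^s]^q\,dx\le c\Big(\mint_{\Omega_{2r}(x_0)}V|u|^s\,dx\Big)^q+c\,\mint_{\Omega_{2r}(x_0)}|F|^{pq}\,dx.
\]
\end{itemize}
In both parts $c=c(n,p,L,\nu,s,\gamma,b_\gamma,q)$.
\end{theorem}

\begin{remark}
Part (1) is \cite[Theorem 2.3(1)]{LO3}. The condition $\gamma>\max\{1,\frac{np}{np-n+p}\}$ imposed there just says that the range of $q$ is nonempty. The dependence of $\delta$ is the one specified in \cite[Remarks 2.8 and 4.4]{LO3}.

Part (2) contains both (2) and (3) of that theorem. For $p<2$ it is stronger than (3), since it needs neither $\gamma\ge n/p$ nor a gradient term on the right. It requires no smallness of $\delta$ and no regularity of $\ba$ in $x$.
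\end{remark}

The global estimates \cite[Theorem 2.5]{LO3} follow, with the same improvement.

\begin{theorem}\label{global}
Let $\Phi=|Du|^p$ under the assumptions of Theorem~\ref{mainthm}(1), or $\Phi=V|u|^s$ under those of Theorem~\ref{mainthm}(2). Then, with $c$ depending on the same parameters,
\[
\int_\Omega\Phi^q\,dx\le c\Big(\frac{\diam\Omega}{R}\Big)^{n(q-1)}\int_\Omega|F|^{pq}\,dx.
\]
\end{theorem}

\section{Truncation and estimates for homogeneous equations}\label{sechomo}

We begin with the one regularity result that we quote. It is the case of zero data in the local estimates of \cite{LO1}, which are restated in \cite[Section 3.2]{LO2}. We use \eqref{density} to write it with averages over full balls.

\begin{lemma}\label{known}
For every $\beta\in(1,\infty)$ there are $\delta\in(0,\frac18)$ and $c$, depending only on $n,p,L,\nu,\beta$, with the following property. Let $\ba$ be $(\delta,R)$-vanishing and $\Omega$ be $(\delta,R)$-Reifenberg flat, $R\in(0,1)$. If $B$ has center in $\Omega$ and radius at most $R/2$, and $h$ is a solution in $2B$ with data $(0,0)$, then
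\[
\Big(\mint_B|Dh|^{p\beta}\,dx\Big)^{\frac1\beta}\le c\,\mint_{2B}|Dh|^p\,dx.
\]
\end{lemma}

The next lemma selects the level at which we shall cut. It involves no equation.

\begin{lemma}\label{level}
Let $1\le\ell<\bar p<\infty$ and $k_0>0$, and let $v\ge0$ belong to $L^{\bar p}$ of a probability space. Then there is $t\in[k_0,2k_0]$ such that
\[
\|v\chi_{\{v>t\}}\|_\ell\le c(\ell,\bar p)\,\|(v-t)_+\|_{\bar p}.
\]
\end{lemma}

\begin{proof}
Let $\mu(\tau)$ be the measure of $\{v>\tau\}$, let $\alpha:=1/\ell-1/\bar p>0$, and put
\[
t:=\sup\{\tau\in[k_0,2k_0]:\ k_0\mu(\tau)^\alpha\le2k_0-\tau\}.
\]
The set contains $k_0$. Since $\mu$ is nonincreasing, $k_0\mu(t)^\alpha\le2k_0-t$. If $t=2k_0$, then $\mu(t)=0$ and we are done. Otherwise the midpoint $\tau$ of $[t,2k_0]$ is not in the set, so
\[
k_0\mu(\tau)^\alpha>2k_0-\tau=\tau-t\ge\tfrac12k_0\mu(t)^\alpha.
\]
In particular $\mu(t)\le2^{1/\alpha}\mu(\tau)$, and
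\[
t\mu(t)^{1/\ell}\le2k_0\mu(t)^\alpha\mu(t)^{1/\bar p}\le c(\tau-t)\mu(\tau)^{1/\bar p}\le c\|(v-t)_+\|_{\bar p}.
\]
The claim follows because $v\chi_{\{v>t\}}=(v-t)_++t\chi_{\{v>t\}}$.
\end{proof}

We now prove the key estimate. It holds for every nonnegative $V\in L^{\gamma_0}(\Omega)$.

\begin{lemma}[Truncation]\label{trunc}
Let $B$ have radius $\rho$, let $u$ be a solution in $2B$ with data $(V,F)$, and let $\theta\in(0,1]$. Then there is $k\ge0$ such that
\[
k\le c\Big(\mint_{2B}|u|^\theta\,dx\Big)^{\frac1\theta},\qquad
\int_{B\cap\{|u|>k\}}\Big(\frac{|u|^p}{\rho^p}+V|u|^s\Big)dx\le c\int_{2B}|F|^p\,dx,
\]
where $c=c(n,p,L,\nu,\theta)$. In particular, if $F=0$, then $|u|\le k$ a.e.\ in $B$.
\end{lemma}

\begin{proof}
All norms and quasinorms in this proof refer to normalized Lebesgue measure on $2B$. We may assume $\|u\|_\theta>0$. Set
\[
m:=\frac{np}{\theta}+\frac1{p-1},\qquad\bar p:=\frac{np}{n-1},\qquad\frac1\ell:=\frac1p-\frac1{m\theta},
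\]
so that $p<\ell<\bar p<p^*$. Take a Lipschitz function $\eta$ with $\chi_B\le\eta\le\chi_{2B}$ and $|D\eta|\le1/\rho$, and put $\zeta:=\eta^m$ and $v:=\zeta|u|$. Both $\zeta$ and $\zeta^{p-1}$ are Lipschitz. Let $t$ be given by Lemma~\ref{level} with $k_0=K\|u\|_\theta$, where $K\ge1$ will be fixed below. Write $E:=\{v>t\}$ and $z:=(v-t)_+$.

We test with $\varphi:=\zeta^{p-1}z\sign u$. This is $\zeta^{p-1}T(\zeta u)$ for $T(\tau)=(|\tau|-t)_+\sign\tau$, so it is admissible. Outside $E$ we have $D\varphi=0$ a.e., while on $E$
\[
|D\varphi-\zeta^pDu|=\big|\zeta^{p-1}u+(p-1)\zeta^{p-2}z\sign u\big|\,|D\zeta|\le p\,\zeta^{p-1}|uD\zeta|.
\]
Therefore
\begin{multline*}
\int_E\big(\nu_0|\zeta Du|^p+V|u|^{s-1}\zeta^{p-1}z\big)\,dx\\
\le\int_E\Big(pL|\zeta Du|^{p-1}|uD\zeta|+|F|^{p-1}\big(|\zeta Du|+p|uD\zeta|\big)\Big)dx.
\end{multline*}
Young's inequality removes $|\zeta Du|$ from the right hand side. Since $z\in W^{1,p}_0(2B)$ and $|Dz|\le(|\zeta Du|+|uD\zeta|)\chi_E$, Sobolev's inequality then gives
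\begin{equation}\label{energy}
\rho^{-p}\|z\|_{\bar p}^p+\mint_{2B}V|u|^{s-1}\zeta^{p-1}z\,dx\le c\|\chi_E\,uD\zeta\|_p^p+c\|F\|_p^p.
\end{equation}

On $E$ we have $\eta^m|u|>t$, and hence $\rho|uD\zeta|\le mv/\eta\le m(|u|/t)^{1/m}v$. By H\"older's inequality and the choice of $t$,
\[
\rho\|\chi_E\,uD\zeta\|_p\le m\Big(\frac{\|u\|_\theta}{t}\Big)^{\frac1m}\|v\chi_E\|_\ell\le cK^{-\frac1m}\|z\|_{\bar p}.
\]
The constants so far do not depend on $K$. For $K=K(n,p,L,\nu,\theta)$ large, the first term on the right of \eqref{energy} is thus at most $\frac12\rho^{-p}\|z\|_{\bar p}^p$ and can be absorbed. Finally let $k:=2t\le4K\|u\|_\theta$. On $B\cap\{|u|>k\}$ we have $\zeta=1$ and $z\ge|u|/2$. As $\|z\|_p\le\|z\|_{\bar p}$, the lemma follows.
\end{proof}

For homogeneous equations, the lower order term is controlled by the gradient.

\begin{lemma}\label{kato}
Let $V\in\mathcal B_\gamma$, let $B$ have radius $\rho$, and let $h$ be a solution in $8B$ with data $(V,0)$. Then, with $c=c(n,p,L,\nu,s,\gamma,b_\gamma)$,
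\[
\Big(\mint_{2B}[V|h|^{s-1}]^\gamma\,dx\Big)^{\frac1\gamma}\le c\,\mint_{4B}V|h|^{s-1}\,dx\le\frac c\rho\,\mint_{8B}|Dh|^{p-1}\,dx.
\]
\end{lemma}

\begin{proof}
Let $\theta$ be as in \eqref{weight}. Lemma~\ref{trunc}, applied to $2B$, gives
\[
\|h\|_{L^\infty(2B)}\le c\Big(\mint_{4B}|h|^\theta\,dx\Big)^{\frac1\theta}.
\]
The first inequality now follows from \eqref{weight} for the ball $2B$ and $\sigma=s-1$.

For the second, test with $\eta T_j(h)$, where $T_j(\tau):=\min\{j|\tau|,1\}\sign\tau$, $\chi_{4B}\le\eta\le\chi_{8B}$ and $|D\eta|\le1/\rho$. The term $\eta T_j'(h)\,\ba(x,Dh)\cdot Dh$ is nonnegative, so
\[
\int_{4B}V|h|^{s-1}\min\{j|h|,1\}\,dx\le\frac L\rho\int_{8B}|Dh|^{p-1}\,dx.
\]
Let $j\to\infty$ and use monotone convergence.
\end{proof}

\section{$L^q$ estimates}\label{secLq}

\subsection{Covering argument}\label{seccover}
The following real variable lemma is a version of results of Caffarelli and Peral \cite{CP} and Shen \cite{Sh2}. We include a full proof. It uses exit times, as in \cite{AM,LO3}. The iteration over radii is avoided by a distance weight, a device known from proofs of Gehring's lemma (see \cite{Iw2}).

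\begin{lemma}\label{cover}
Let $1<q<\beta<\infty$, let $B_0$ be a ball, and let $\Phi,G\in L^1(2B_0)$ be nonnegative and vanish outside $\Omega$. Suppose that on every ball $B$ centered in $\Omega$ with $8B\subset2B_0$ we have $\Phi\le g+e$, where $g,e\ge0$ may depend on $B$ and
\[
\Big(\mint_Bg^\beta\,dx\Big)^{\frac1\beta}\le A\,\mint_{8B}(\Phi+G)\,dx,\qquad
\mint_Be\,dx\le\mint_{8B}(\epsilon\Phi+A_\epsilon G)\,dx
\]
for all $\epsilon\in(0,1)$. Then
\[
\mint_{B_0}\Phi^q\,dx\le c\Big(\mint_{2B_0}\Phi\,dx\Big)^q+c\,\mint_{2B_0}G^q\,dx,
\]
where $c$ depends only on $n,q,\beta$ and the positive constants $A$, $(A_\epsilon)_{0<\epsilon<1}$.
\end{lemma}

\begin{proof}
We may assume that $2B_0$ is the unit ball $B_1$ and that $G\in L^q(B_1)$. With $K\ge1$ and $\epsilon\in(0,1)$ to be chosen, put $M:=1+A_\epsilon/\epsilon$, $d(x):=(1-|x|)_+$, and
\[
J:=d^n(\Phi+MG),\quad Y(\lambda):=\int(J-\lambda)_+\,dx,\quad\lambda_0:=81^n\mint_{B_1}(\Phi+MG)\,dx.
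\]
If $\rho\ge d(y)/80$, then $d\le81\rho$ on $B_\rho(y)$, so the average of $J$ over $B_\rho(y)$ is at most $\lambda_0$.

Let $\lambda>\lambda_0$. Almost every $y$ with $J(y)>\lambda$ is then the center of a largest ball over which $J$ has average $\lambda$. Its radius is less than $d(y)/80$, and the averages over larger concentric balls are less than $\lambda$. By Vitali's lemma we can select disjoint balls $B^i$ of this kind, with centers $y_i\in\Omega$, such that the $5B^i$ cover almost all of $\{J>\lambda\}$. They satisfy
\begin{equation}\label{sum}
\frac\lambda2\sum_i|B^i|=\sum_i\int_{B^i}\Big(J-\frac\lambda2\Big)dx\le Y(\lambda/2).
\end{equation}
On $40B^i$ we have $\frac12d(y_i)\le d\le\frac32d(y_i)$, and in particular $40B^i\subset B_1$. We apply the hypothesis to $5B^i$ and multiply by $d^n$. This gives $d^n\Phi\le g_i+e_i$ on $5B^i$, with
\[
\mint_{5B^i}g_i^\beta\,dx\le(3^nA\lambda)^\beta,\qquad\mint_{5B^i}e_i\,dx\le3^n\epsilon\lambda.
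\]
Now $(J-2K\lambda)_+\le(d^n\Phi-K\lambda)_++(MG-\lambda)_+$ in $B_1$. The first term on the right vanishes outside $\{J>\lambda\}$, and on $5B^i$ it is at most $e_i+(K\lambda)^{1-\beta}g_i^\beta$. Hence, by \eqref{sum},
\[
Y(2K\lambda)\le c_0(\epsilon+K^{1-\beta})\,Y(\lambda/2)+\int_{B_1}(MG-\lambda)_+\,dx,\qquad c_0=c_0(n,\beta,A).
\]
For $0<\lambda\le\lambda_0$ we use instead $Y(2K\lambda)\le\int J\,dx\le|B_1|\lambda_0$.

Multiply these bounds by $\lambda^{q-2}$ and integrate over $(0,\Lambda)$. The quantity $I(\Lambda):=\int_0^\Lambda\lambda^{q-2}Y(\lambda)\,d\lambda$ is finite and nondecreasing in $\Lambda$, and $\int_0^\infty\lambda^{q-2}(a-\lambda)_+\,d\lambda=\frac{a^q}{q(q-1)}$ for $a\ge0$. After a change of variables we obtain
\[
I(\Lambda)\le c_0(4K)^{q-1}(\epsilon+K^{1-\beta})\,I(\Lambda)+cK^{q-1}\Big(\lambda_0^q+M^q\int_{B_1}G^q\,dx\Big).
\]
Since $q<\beta$, we can choose first $K$ and then $\epsilon$ so that the coefficient of $I(\Lambda)$ on the right is at most $\frac12$. Absorbing this term and letting $\Lambda\to\infty$ gives $\int J^q\,dx\le c\lambda_0^q+c\int_{B_1}G^q\,dx$. To finish, note that $\Phi\le2^nJ$ on $B_0$, and apply H\"older's inequality to the average of $G$ in $\lambda_0$.
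\end{proof}

\subsection{Comparison}
Only gradients have to be compared. We shall use the next lemma twice, first without the potential and then with it.

\begin{lemma}\label{compare}
Let $1<q<\beta<\infty$ and $0\le V\in L^{\gamma_0}(\Omega)$. Suppose that
\begin{equation}\label{RH}
\Big(\mint_B|Dh|^{p\beta}\,dx\Big)^{\frac1\beta}\le A\,\mint_{8B}|Dh|^p\,dx
\end{equation}
whenever $B$ has center in $\Omega$ and radius at most $R/8$, and $h$ is a solution in $8B$ with data $(V,0)$. If $B_0$ has radius at most $R/2$ and $u$ is a solution in $2B_0$ with data $(V,F)$, then
\begin{equation}\label{CZ}
\mint_{B_0}|Du|^{pq}\,dx\le c\Big(\mint_{2B_0}|Du|^p\,dx\Big)^q+c\,\mint_{2B_0}|F|^{pq}\,dx,
\end{equation}
where $c=c(n,p,L,\nu,q,\beta,A)$.
\end{lemma}

\begin{proof}
Let $B$ be centered in $\Omega$ with $8B\subset2B_0$. The operator
\[
w\mapsto-\dv\ba(x,Du+Dw)+V|u+w|^{s-2}(u+w)
\]
from $W^{1,p}_0(\Omega\cap8B)$ to its dual is bounded, continuous, monotone and coercive, hence onto \cite[Chapter II]{Sho}. So there is a solution $h\in u+W^{1,p}_0(\Omega\cap8B)$ in $8B$ with data $(V,0)$. We test both equations with $u-h$ and subtract. The terms containing $V$ contribute a nonnegative amount, which we drop:
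\[
\int_{8B}(\ba(x,Du)-\ba(x,Dh))\cdot(Du-Dh)\,dx\le\int_{8B}|F|^{p-1}|Du-Dh|\,dx.
\]
For every $\epsilon>0$,
\[
|\xi_1-\xi_2|^p\le\epsilon|\xi_1|^p+c_\epsilon(\ba(x,\xi_1)-\ba(x,\xi_2))\cdot(\xi_1-\xi_2).
\]
Indeed, if $|\xi_1-\xi_2|^p>\epsilon|\xi_1|^p$, then the ratio $(|\xi_1|+|\xi_2|)/|\xi_1-\xi_2|$ lies between $1$ and $1+2\epsilon^{-1/p}$, and \eqref{mono} applies. Together with Young's inequality, this yields
\[
\int_{8B}|Du-Dh|^p\,dx\le2\epsilon\int_{8B}|Du|^p\,dx+c_\epsilon\int_{8B}|F|^p\,dx.
\]
In particular $\int_{8B}|Dh|^p\,dx\le c\int_{8B}(|Du|^p+|F|^p)\,dx$. In view of \eqref{RH}, Lemma~\ref{cover} applies with $\Phi=|Du|^p$, $G=|F|^p$, $g=2^p|Dh|^p$ and $e=2^p|Du-Dh|^p$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}
Put $B_0:=B_r(x_0)$. By \eqref{density}, it suffices to prove both estimates with averages over $B_0$ and $2B_0$.

\medskip
\noindent\textit{Step 1. The lower order term.}
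Let $B$ be any ball, and take $k$ from Lemma~\ref{trunc}, with $\theta$ as in \eqref{weight}. Then
\[
V|u|^s\le g+e,\qquad\text{where}\quad g:=k^sV,\quad e:=V|u|^s\chi_{\{|u|>k\}}.
\]
That lemma and \eqref{weight} with $\sigma=s$ give
\[
\Big(\mint_Bg^\gamma\,dx\Big)^{\frac1\gamma}\le c\,\mint_{2B}V|u|^s\,dx,\qquad\mint_Be\,dx\le c\,\mint_{2B}|F|^p\,dx.
\]
Lemma~\ref{cover} with $\Phi=V|u|^s$, $G=|F|^p$ and $\beta=\gamma$ proves (2).

\medskip
\noindent\textit{Step 2. Choice of $\delta$.}
To prove (1), let $\beta:=\gamma^*/p'$ if $\gamma<n$ and $\beta:=2q$ if $\gamma\ge n$. Then $q<\beta<\infty$ and $p'\beta\le\gamma^*$. Take $\delta$ from Lemma~\ref{known} for the exponent $2\beta$. It has the stated dependence. For the zero potential, \eqref{RH} now holds with $2\beta$ in place of $\beta$. By Lemma~\ref{compare}, solutions with zero potential satisfy \eqref{CZ} with $\beta$ in place of $q$.

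\medskip
\noindent\textit{Step 3. The gradient.}
It remains to verify \eqref{RH} for the given $V$. Let $B$ have center in $\Omega$ and radius $\rho\le R/8$, and let $h$ be a solution in $8B$ with data $(V,0)$. By Lemma~\ref{kato}, the function $f:=V|h|^{s-2}h\,\chi_{2B}$ belongs to $L^\gamma(\R^n)$. The field
\[
W(x):=\frac1{n|B_1|}\int\frac{x-y}{|x-y|^n}\,f(y)\,dy
\]
satisfies $\dv W=f$ in distributions. By the Hardy--Littlewood--Sobolev inequality, $\|W\|_{L^{a^*}}\le c\|f\|_{L^a}$ for $1<a<n$. Choose such an $a\le\gamma$ with $a^*\ge p'\beta$. Then H\"older's inequality and Lemma~\ref{kato} give
\[
\Big(\mint_{2B}|W|^{p'\beta}\,dx\Big)^{\frac1{p'\beta}}\le c\rho\Big(\mint_{2B}|f|^\gamma\,dx\Big)^{\frac1\gamma}\le c\Big(\mint_{8B}|Dh|^p\,dx\Big)^{\frac1{p'}}.
\]
Define $H$ by $|H|^{p-2}H=W\chi_{\Omega\cap2B}$, so that $|H|^p\le|W|^{p'}$. Since $\dv\ba(x,Dh)=\dv W$ in $\Omega\cap2B$, the function $h$ is a solution in $2B$ with data $(0,H)$. By Step~2,
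\[
\Big(\mint_B|Dh|^{p\beta}\,dx\Big)^{\frac1\beta}\le c\,\mint_{2B}|Dh|^p\,dx+c\Big(\mint_{2B}|W|^{p'\beta}\,dx\Big)^{\frac1\beta}\le c\,\mint_{8B}|Dh|^p\,dx.
\]
This is \eqref{RH}, and Lemma~\ref{compare} proves (1).\qed

\subsection{Proof of Theorem \ref{global}}
Cover $\Omega$ by balls of radius $R/2$, centered in $\Omega$, whose doubles have overlap at most $c(n)$. Summing the local estimates gives
\[
\int_\Omega\Phi^q\,dx\le cR^{-n(q-1)}\Big(\int_\Omega\Phi\,dx\Big)^q+c\int_\Omega|F|^{pq}\,dx.
\]
Testing \eqref{maineq} with $u$ shows that $\int_\Omega\Phi\,dx\le c\int_\Omega|F|^p\,dx$. Hence $(\int_\Omega\Phi\,dx)^q\le c|\Omega|^{q-1}\int_\Omega|F|^{pq}\,dx$. Since $R^n\le c|\Omega|\le c(\diam\Omega)^n$ by \eqref{density}, the theorem follows.\qed

\begin{thebibliography}{99}

\bibitem{AM} E. Acerbi and G. Mingione, \emph{Gradient estimates for a class of parabolic systems}, Duke Math. J. \textbf{136} (2007), 285--320.

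\bibitem{AB} P. Auscher and B. Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier (Grenoble) \textbf{57} (2007), 1975--2013.

\bibitem{BS} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{BW} S.-S. Byun and L. Wang, \emph{Elliptic equations with BMO coefficients in Reifenberg domains}, Comm. Pure Appl. Math. \textbf{57} (2004), 1283--1310.

\bibitem{CP} L. A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998), 1--21.

\bibitem{Gr} L. Grafakos, \emph{Modern Fourier analysis}, 2nd ed., Springer, New York, 2009.

\bibitem{Iw1} T. Iwaniec, \emph{Projections onto gradient fields and $L^p$-estimates for degenerated elliptic operators}, Studia Math. \textbf{75} (1983), 293--312.

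\bibitem{Iw2} T. Iwaniec, \emph{The Gehring lemma}, in: Quasiconformal mappings and analysis, Springer, New York, 1998, 181--204.

\bibitem{Ka} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, New York, 1968.

\bibitem{LO1} M. Lee and J. Ok, \emph{Nonlinear Calder\'on--Zygmund theory involving dual data}, Rev. Mat. Iberoam. \textbf{35} (2019), 1053--1078.

\bibitem{LO2} M. Lee and J. Ok, \emph{Interior and boundary $W^{1,q}$-estimates for quasi-linear elliptic equations of Schr\"odinger type}, J. Differential Equations \textbf{269} (2020), 4406--4439; arXiv:1912.06283.

\bibitem{LO3} M. Lee and J. Ok, \emph{$L^q$-regularity for nonlinear elliptic equations with Schr\"odinger-type lower order terms}, arXiv:2108.13779. Statement numbers refer to the arXiv version.

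\bibitem{MP} T. Mengesha and N. C. Phuc, \emph{Global estimates for quasilinear elliptic equations on Reifenberg flat domains}, Arch. Ration. Mech. Anal. \textbf{203} (2012), 189--216.

\bibitem{Sh1} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier (Grenoble) \textbf{45} (1995), 513--546.

\bibitem{Sh2} Z. Shen, \emph{The $L^p$ boundary value problems on Lipschitz domains}, Adv. Math. \textbf{216} (2007), 212--254.

\bibitem{Sho} R. E. Showalter, \emph{Monotone operators in Banach space and nonlinear partial differential equations}, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{Ti} P. Tilli, \emph{Remarks on the H\"older continuity of solutions to elliptic equations in divergence form}, Calc. Var. Partial Differential Equations \textbf{25} (2006), 395--401.

\bibitem{TTD} L. X. Truong, N. N. Trong and T. D. Do, \emph{Calder\'on--Zygmund estimates for Schr\"odinger equations revisited}, Math. Model. Anal. \textbf{30} (2025), 224--232.

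\end{thebibliography}

\end{document}
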